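\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kp}{\mathcal{K}^+}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ds}{\mathrm{d}_{\mathrm{s}}}
\newcommand{\dw}{\mathrm{d}_{\mathrm{w}}}
\newcommand{\db}{\mathrm{d}_{\bullet}}
\newcommand{\Xs}{X_{\mathrm{s}}}
\newcommand{\Xw}{X_{\mathrm{w}}}
\newcommand{\Ws}{W_{\mathrm{s}}}
\newcommand{\Ww}{W_{\mathrm{w}}}
\newcommand{\ws}{\omega_{\mathrm{s}}}
\newcommand{\ww}{\omega_{\mathrm{w}}}
\title{Uniform tracking for evolutionary systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

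\begin{document}
\maketitle

\begin{abstract}
Cheskidov showed that the omega-limits and the global attractor of an
evolutionary system have a uniform tracking property: late pieces of
trajectories are close to pieces of complete trajectories, weakly in general,
and strongly if the system is asymptotically compact. We give a short proof of
this theorem. The complete trajectories in an omega-limit are cut out of a
compact product space by closed conditions, and any finitely many of these
conditions hold for all sufficiently late translates of trajectories. This
gives weak tracking in one step, with no subsequences and no prior theory of
attractors. From it we deduce strong tracking, the criterion for strong
convergence to the trajectory attractor, and the structure of the attractors.
\end{abstract}

\section{Introduction}

The global attractor of a dissipative partial differential equation tells us
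where the solutions go. A tracking property tells us how they move: on time
intervals far in the future, every solution is close to a solution lying on
the attractor (see Langa \& Robinson \cite{LR} for semiflows). Neither notion
requires uniqueness of solutions. For the 3D Navier-Stokes equations (NSE),
Foias \& Temam \cite{FT} constructed a global attractor in the weak topology,
and Sell \cite{S} and Chepyzhov \& Vishik \cite{CV} constructed attractors in
spaces of trajectories. The evolutionary systems of Cheskidov \& Foias
\cite{CF}, which are related to the generalized semiflows of Ball \cite{B},
provide an abstract setting for such results.

The main theorem of Cheskidov \cite{C} concerns an evolutionary system whose
trajectories form a compact family in the weak metric. It says that the
trajectories starting in an arbitrary set $A$ are uniformly tracked by
complete trajectories lying in the omega-limit of $A$. The tracking is weak in
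general, and strong if the system is asymptotically compact
\cite[Theorems~5.6 and 5.7]{C}. Under an energy inequality and a mild
convergence assumption, strong continuity of the complete trajectories implies
asymptotic compactness, and hence strong convergence to the trajectory
attractor \cite[Theorems~6.2 and 7.5]{C}. We prove all of these statements in
full generality, and use no result of \cite{C}.

The proofs known to us take one of two routes, and both construct a complete
trajectory by going back in time through successive stages. In \cite{C} the
theory of omega-limits and attractors is developed first. Diagonal sequences
are then extracted for quasi-invariance, for weak tracking, for asymptotic
compactness, and for compactness of the trajectory attractor. The extensions
by Cheskidov \& Lu \cite{CL} and Lu \cite{Lu} build on these results, and the
random version by Yan, Yang \& Miranville \cite{YYM} repeats the diagonal
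argument. On the second route one constructs the attractor of the translation
semigroup, proves that it is strictly invariant, and uses the invariance to
continue its elements backwards (see \cite{CV} and Zelik \cite{Z}).

Our proof has no such construction. By definition, a function is a complete
trajectory in the omega-limit when it satisfies a certain infinite list of
closed conditions. These conditions are inconsistent with being far from every
such trajectory. By compactness, finitely many of them are already
inconsistent with it, and finitely many of them hold for every late translate.
That is the entire proof of weak tracking. It also reverses the usual order,
since attraction, invariance, and the existence of the attractors now become
corollaries of tracking.

The passage to finitely many conditions is a familiar use of Tychonoff's
theorem (see Gottschalk \cite{G}). Viewing two-sided orbits as a closed subset
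of a product is standard for closed relations (see Akin \cite{A}), and Suda
\cite{Su} obtains complete trajectories from an intersection of compact sets.
We have not seen tracking proved in this way. Two later steps are borrowed.
The comparison of limits in Lemma~\ref{l:metrics} is the one that ends the
proof of \cite[Theorem~5.7]{C}. The norm estimate in Theorem~\ref{t:energy} is
that of \cite[Theorem~6.1]{C}, a form of Ball's energy method; Rosa \cite{R}
observed that this method needs regularity only of the limit solution.

Section 2 contains the definitions. Weak tracking is proved in Section 3,
strong tracking in Section 4, and the energy criterion in Section 5. In
Section 6 we read off the structure of the global and trajectory attractors,
and in Section 7 we apply the results to the 3D NSE.

\section{Evolutionary system}

Let $X$ be a set with a strong metric $\ds$ and a weak metric $\dw$, and write
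$\Xs$, $\Xw$ for the two metric spaces. We assume that $\Xw$ is compact and
that the identity map $\Xs\to\Xw$ is uniformly continuous. The symbol
$\bullet$ stands for $\mathrm{s}$ or $\mathrm{w}$. The space
$C([a,\infty);\Xw)$ carries the metric of locally uniform convergence
\[
\dd_a(u,v):=\sum_{k=1}^\infty 2^{-k}\frac{m_k}{1+m_k},\qquad
m_k:=\sup_{a\le t\le a+k}\dw(u(t),v(t)).
\]
Functions on larger intervals are restricted before $\dd_a$ is applied. Note
that for $\delta>0$ and $k\ge1$,
\begin{equation}\label{e:window}
\dd_a(u,v)<2^{-k}\frac{\delta}{1+\delta}\quad\Longrightarrow\quad
\dw(u(t),v(t))<\delta\ \text{ for all } t\in[a,a+k].
\end{equation}

\begin{definition}\label{d:E}
An evolutionary system $\E$ consists of a set $\E(I)$ of functions $I\to X$,
called trajectories, for $I=\R$ and for each $I=[a,\infty)$, with the
following properties.
\begin{enumerate}
\item $\E([0,\infty))$ is not empty.
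\item $u\in\E(I)$ if and only if $u(\cdot-s)\in\E(I+s)$, for every $s\in\R$.
\item If $u\in\E(I)$ and $[a,\infty)\subset I$, then
$u|_{[a,\infty)}\in\E([a,\infty))$.
\item $v\in\E(\R)$ if and only if $v|_{[a,\infty)}\in\E([a,\infty))$ for
every $a\in\R$.
\end{enumerate}
\end{definition}

Put $\Kp:=\E([0,\infty))$ and $\K:=\E(\R)$. The elements of $\K$ are the
complete trajectories. We write $\Pi_+$ for restriction to $[0,\infty)$, and
$\sigma_tu:=\Pi_+u(t+\cdot)$. Thus $\sigma_t\Kp\subset\Kp$ for $t\ge0$.

Fix a set $A\subset X$. For $t,r\ge0$ let
\[
R(t)A:=\{u(t):u\in\Kp,\ u(0)\in A\},\qquad
W_\bullet(r):=\overline{\bigcup_{t\ge r}R(t)A}^{\,\bullet},\qquad
\omega_\bullet(A):=\bigcap_{r\ge0}W_\bullet(r),
\]
where the closure is taken in $\db$. Clearly $\ws(A)\subset\ww(A)$. Call a
sequence $x_n$ \emph{late} if $x_n\in R(t_n)A$ for some $t_n\to\infty$, so
that $\omega_\bullet(A)$ is the set of $\db$-limits of late sequences. A set
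$B$ \emph{attracts} $A$ in $\db$ if every $\epsilon$-neighborhood of $B$ in
$\db$ contains $R(t)A$ for all large $t$. The tracking trajectories will be
taken from the translation invariant set
\[
\K_A:=\{v\in\K: v(t)\in\ww(A)\text{ for all }t\in\R\}.
\]

The following assumptions will be imposed as needed.
\begin{itemize}
\item[A1] $\Kp$ is a compact subset of $C([0,\infty);\Xw)$.
\item[A2] $X$ is a bounded subset of a uniformly convex Banach space
$(H,|\cdot|)$, $\ds$ is the norm distance, and $\dw$ induces the weak topology
of $H$ on $X$. For each $\epsilon>0$ there is $\delta>0$ such that all
$u\in\Kp$ and $t>0$ satisfy
\[
|u(t)|\le|u(s)|+\epsilon\qquad\text{for a.e. } s\in(t-\delta,t),\ s\ge0.
\]
\item[A3] If $u_n,u\in\Kp$ and $u_n\to u$ in $\dw$ uniformly on some interval
$[0,T]$, then a subsequence of $u_n$ converges to $u$ strongly a.e. on
$[0,T]$.
\end{itemize}
These are the assumptions of \cite{C}, except that A3 is required there for
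the whole sequence. That $\dw$ induces the weak topology is used tacitly in
\cite{C}, at the end of the proof of Theorem~6.1, and is written into A2 in
\cite{CL}.

\section{Weak tracking and invariance}

Let $Z$ be the space of all functions $\R\to\Xw$, with the topology of
pointwise convergence. It is compact by Tychonoff's theorem. A compact set
$F\subset C([a,\infty);\Xw)$ is also compact, and hence closed, in the coarser
Hausdorff topology of pointwise convergence. Therefore
$w|_{[a,\infty)}\in F$ is a closed condition on $w\in Z$. Under A1 this
applies to $F=\E([a,\infty))$, which is a translate of $\Kp$.

\begin{theorem}[Weak uniform tracking]\label{t:weak}
Assume A1, and let $A\subset X$ and $\epsilon>0$. There is $t_0$ with the
following property. For every $t^*>t_0$ and every $u\in\Kp$ with $u(0)\in A$,
there is $v\in\K_A$ such that $\dd_{t^*}(u,v)<\epsilon$.
\end{theorem}

\begin{proof}
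The set $F:=\{f\in\Kp:\dd_0(f,v)\ge\epsilon\text{ for all }v\in\K_A\}$ is
closed in $\Kp$, and so is compact. Consider the following closed conditions
on $w\in Z$:
\begin{itemize}
\item[(i)] $w|_{[a,\infty)}\in\E([a,\infty))$, one condition for each
$a\in\R$;
\item[(ii)] $w(s)\in\Ww(r)$, one condition for each $s\in\R$ and $r\ge0$;
\item[(iii)] $w|_{[0,\infty)}\in F$.
\end{itemize}
Taken together, the conditions (i) and (ii) say exactly that $w\in\K_A$, and
this rules out (iii). Since $Z$ is compact, some finite list of conditions (i)
and (ii) already rules out (iii). Let $t_0\ge0$ be an upper bound for the
numbers $-a$ and $r-s$ that occur in this list.

Given $t^*>t_0$ and $u$, put $w(s):=u(t^*+s)$ for $s\ge-t^*$, and define $w$
arbitrarily for $s<-t^*$. Then $w$ satisfies the listed conditions (i) because
$a>-t^*$, and the listed conditions (ii) because $t^*+s>r$. Hence
$w|_{[0,\infty)}$, which belongs to $\Kp$, does not belong to $F$. This means
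that $\dd_0(w,v)<\epsilon$ for some $v\in\K_A$, and $v(\cdot-t^*)$ is the
required trajectory.
\end{proof}

A set $B\subset X$ is \emph{quasi-invariant} if each of its points is $v(0)$
for some $v\in\K$ with $v(\R)\subset B$.

\begin{corollary}\label{c:omega}
Assume A1, and let $A\subset X$. Then $\Pi_+\K_A$ is compact in
$C([0,\infty);\Xw)$, and $\ww(A)=\{v(0):v\in\K_A\}$. Moreover, $\ww(A)$ is
quasi-invariant and attracts $A$ weakly.
\end{corollary}

\begin{proof}
The set $\K_A$ is defined by (i) and (ii), so it is compact in $Z$. Hence
$B:=\{v(0):v\in\K_A\}$ is weakly closed, and $\Pi_+\K_A$ is closed under
pointwise convergence. In particular, $\Pi_+\K_A$ is a closed subset of the
compact set $\Kp$. As $\K_A$ is translation invariant, its elements take all
their values in $B$. So $B$ is quasi-invariant, and it attracts $A$ weakly by
Theorem~\ref{t:weak} and \eqref{e:window}. Being closed, it then contains the
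weak limits of all late sequences. Thus $\ww(A)\subset B\subset\ww(A)$.
\end{proof}

\section{Strong tracking}

\begin{definition}
$\E$ is asymptotically compact on $A$ if every late sequence has a strongly
convergent subsequence. It is asymptotically compact if this holds for $A=X$,
and hence for every $A\subset X$.
\end{definition}

This property makes the two metrics uniformly equivalent at late times.

\begin{lemma}\label{l:metrics}
Let $\E$ be asymptotically compact on $A$. Then $\ww(A)=\ws(A)$, this set is
strongly compact, and for each $\epsilon>0$ there is an integer $n\ge1$ such
that
\begin{equation}\label{e:metrics}
x,y\in\Ws(n),\quad\dw(x,y)<1/n\quad\Longrightarrow\quad\ds(x,y)<\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
The weak limit of a late sequence is the strong limit of a subsequence, so
$\ww(A)=\ws(A)$. Any sequence $x_n\in\Ws(n)$ is within strong distance $1/n$
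of a late sequence, and so has a strongly convergent subsequence. In
particular, the strongly closed set $\ws(A)$ is strongly compact. If
\eqref{e:metrics} failed for every $n$, with points $x_n$ and $y_n$, we could
pass to a subsequence along which $x_n\to x$ and $y_n\to y$ strongly. This
gives $\dw(x,y)=0$ and $\ds(x,y)\ge\epsilon$, which is impossible.
\end{proof}

\begin{theorem}[Strong uniform tracking]\label{t:strong}
Assume A1, let $\E$ be asymptotically compact on $A\subset X$, and let
$\epsilon,T>0$. There is $t_0$ with the following property. For every
$t^*>t_0$ and every $u\in\Kp$ with $u(0)\in A$, there is $v\in\K$ with
$v(\R)\subset\ws(A)$ such that
\[
\ds(u(t),v(t))<\epsilon\qquad\text{for all }t\in[t^*,t^*+T].
\]
\end{theorem}

\begin{proof}
Take $n$ from Lemma~\ref{l:metrics}. By Theorem~\ref{t:weak} and
\eqref{e:window}, there is $t_0\ge n$ such that for all $t^*>t_0$ and $u$ as
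above, some $v\in\K_A$ satisfies $\dw(u(t),v(t))<1/n$ on $[t^*,t^*+T]$. On
this interval $u(t)\in\Ws(n)$ and $v(t)\in\ww(A)=\ws(A)\subset\Ws(n)$, so
\eqref{e:metrics} applies.
\end{proof}

\section{Systems with an energy inequality}

We use the Radon-Riesz property of a uniformly convex Banach space: if
$x_n\to x$ weakly and $\limsup|x_n|\le|x|$, then $x_n\to x$ in norm
\cite[Proposition~3.32]{Br}.

\begin{theorem}\label{t:energy}
Assume A1--A3, and let $A\subset X$. If every $v\in\K_A$ is strongly
continuous, then $\E$ is asymptotically compact on $A$.
\end{theorem}

\begin{proof}
Let $x_n=u_n(t_n)$, where $u_n\in\Kp$, $u_n(0)\in A$, and
$1\le t_n\to\infty$. Put $f_n:=\sigma_{t_n-1}u_n$, so that $x_n=f_n(1)$. By
Theorem~\ref{t:weak}, the $\dd_0$-distance from $f_n$ to $\Pi_+\K_A$ tends to
zero, and this set is compact by Corollary~\ref{c:omega}. Along a subsequence,
therefore, $f_n$ converges in $\dd_0$ to a strongly continuous
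$f\in\Pi_+\K_A$. By A3 we may also assume that $f_n\to f$ strongly a.e. on
$[0,1]$.

Given $\epsilon>0$, take $\delta<1$ from A2. After discarding countably many
null sets we obtain
\[
\limsup_{n\to\infty}|f_n(1)|\le\lim_{n\to\infty}|f_n(s)|+\epsilon
=|f(s)|+\epsilon\qquad\text{for a.e. }s\in(1-\delta,1).
\]
Let $s\to1$ through such points, and then $\epsilon\to0$. This gives
$\limsup|x_n|\le|f(1)|$. Since $x_n\to f(1)$ weakly, the convergence is
strong.
\end{proof}

\section{Global and trajectory attractors}

A \emph{$\db$-global attractor} is a minimal $\db$-closed set that attracts
$X$ in $\db$. A set $B\subset X$ is \emph{invariant} if
$\{v(t):v\in\K,\ v(0)\in B\}=B$ for all $t\ge0$. A set
$P\subset C([0,\infty);\Xw)$ is \emph{trajectory attracting} if each of its
$\epsilon$-neighborhoods contains $\sigma_t\Kp$ for all large $t$. A
\emph{trajectory attractor} is a minimal compact trajectory attracting set $P$
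which also satisfies $\sigma_tP=P$ for $t\ge0$. Put
\[
\I:=\{v(0):v\in\K\}.
\]
The next theorem contains \cite[Theorems~5.8, 5.9, 7.4 and 7.5]{C}.

\begin{theorem}\label{t:attr}
Assume A1.
\begin{itemize}
\item[(a)] $\I=\ws(X)=\ww(X)$ is the weak global attractor, the largest
invariant set, and the largest quasi-invariant set. The trajectory attractor
is $\Pi_+\K$. Theorem~\ref{t:weak} holds for all $u\in\Kp$, with $\K_X=\K$.
\item[(b)] If $\E$ is asymptotically compact, then $\I$ is strongly compact
and is the strong global attractor. Moreover, for every $T>0$,
\[
\lim_{t\to\infty}\ \sup_{u\in\Kp}\ \inf_{f\in\Pi_+\K}\ \sup_{0\le s\le T}
\ds(u(t+s),f(s))=0.
\]
\item[(c)] If A2 and A3 hold and $\Pi_+\K\subset C([0,\infty);\Xs)$, then
$\E$ is asymptotically compact. In particular, $\Pi_+\K$ attracts $\Kp$
uniformly in $L^\infty_{\mathrm{loc}}((0,\infty);H)$.
\end{itemize}
\end{theorem}

\begin{proof}
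(a) Since $\K$ is translation invariant, $\I$ is invariant and
quasi-invariant, and
\begin{equation}\label{e:incl}
\Pi_+\K=\sigma_t\Pi_+\K\subset\sigma_t\Kp,\qquad\I\subset R(t)X,\qquad t\ge0.
\end{equation}
Every invariant or quasi-invariant set lies in $\I$ by definition. From
\eqref{e:incl} we get $\I\subset\ws(X)\subset\ww(X)$. Hence $\K_X=\K$, and
Corollary~\ref{c:omega} gives $\ww(X)=\I$. By that corollary and
Theorem~\ref{t:weak}, $\I$ is weakly compact and weakly attracting, and
$\Pi_+\K$ is compact and trajectory attracting. By \eqref{e:incl}, every
$\db$-closed set that attracts $X$ in $\db$ contains $\I$, and every closed
trajectory attracting set contains $\Pi_+\K$. This proves minimality and
uniqueness.

(b) The set $\I$ is strongly compact by Lemma~\ref{l:metrics}, strongly
attracting by Theorem~\ref{t:strong}, and minimal by the argument just given.
The limit is Theorem~\ref{t:strong} with $A=X$.

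(c) By translation, every complete trajectory is strongly continuous. Apply
Theorem~\ref{t:energy} with $A=X$, and then part (b).
\end{proof}

\section{3D Navier-Stokes equations}

Consider the equations
\[
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=g,\qquad\nabla\cdot u=0,
\]
on a three-dimensional torus, with $\nu>0$. Let $H$ and $V$ be the spaces of
divergence-free fields of mean zero in $L^2$ and $H^1$, let $|\cdot|$ be the
$L^2$-norm, and let $g\in H$ be independent of time. A Leray-Hopf solution on
$I$ is a weak solution $u\in L^2_{\mathrm{loc}}(I;V)$, weakly continuous in
$H$, such that
\begin{equation}\label{e:EI}
|u(t)|^2+2\nu\int_s^t|\nabla u|^2\,d\tau\le|u(s)|^2+2\int_s^t(g,u)\,d\tau
\end{equation}
for a.e. $s\in I$ and all $t\ge s$.

We quote two classical facts (see \cite{ConF,FMRT}). First, Leray-Hopf
solutions on $[0,\infty)$ exist, and there is a ball
$X=\{u\in H:|u|\le\rho\}$ in which each of them eventually stays. Second,
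every sequence of such solutions with values in $X$ has a subsequence that
converges to another one, in $C([0,T];\Xw)$ and in $L^2(0,T;H)$ for all $T>0$.
Here $\dw$ metrizes the weak topology of $X$ and $\ds$ is the $L^2$-distance.

Let $\E(I)$ be the set of Leray-Hopf solutions on $I$ with values in $X$. By
the first fact, this is an evolutionary system. The second fact gives A1. It
also gives A3, because convergence in $L^2(0,T;H)$ implies convergence a.e.
along a subsequence. Finally, \eqref{e:EI} gives
$|u(t)|\le|u(s)|+\sqrt{2\rho|g|(t-s)}$ for a.e. $s<t$, and hence A2. The
preceding sections therefore yield \cite[Theorems~8.7 and 8.8]{C}.

\begin{theorem}
The weak global attractor of the 3D NSE is $\I=\ws(X)=\ww(X)$. It is the
largest invariant set, and it has the weak uniform tracking property of
Theorem~\ref{t:weak} with $A=X$. If all complete Leray-Hopf solutions in $X$
are continuous in $H$, then $\I$ is a strongly compact strong global
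attractor, and it has the strong uniform tracking property of
Theorem~\ref{t:strong} with $A=X$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{A} E. Akin, {\it The General Topology of Dynamical Systems},
Graduate Studies in Mathematics {\bf 1}, Amer. Math. Soc., Providence, RI,
1993.

\bibitem{B} J. M. Ball, Continuity properties and global attractors of
generalized semiflows and the Navier-Stokes equations, {\it J. Nonlinear Sci.}
{\bf 7} (1997), 475--502.

\bibitem{Br} H. Brezis, {\it Functional Analysis, Sobolev Spaces and Partial
Differential Equations}, Springer, New York, 2011.

\bibitem{CV} V. V. Chepyzhov and M. I. Vishik, {\it Attractors for Equations
of Mathematical Physics}, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{C} A. Cheskidov, Global attractors of evolutionary systems,
{\it J. Dynam. Differential Equations} {\bf 21} (2009), 249--268. Theorem
numbers refer to the 2006 preprint, arXiv:math/0609357.

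\bibitem{CF} A. Cheskidov and C. Foias, On global attractors of the 3D
Navier-Stokes equations, {\it J. Differential Equations} {\bf 231} (2006),
714--754.

\bibitem{CL} A. Cheskidov and S. Lu, Uniform global attractors for the
nonautonomous 3D Navier-Stokes equations, {\it Adv. Math.} {\bf 267} (2014),
277--306.

\bibitem{ConF} P. Constantin and C. Foias, {\it Navier-Stokes Equations},
University of Chicago Press, Chicago, 1988.

\bibitem{FMRT} C. Foias, O. Manley, R. Rosa, and R. Temam, {\it Navier-Stokes
Equations and Turbulence}, Cambridge University Press, Cambridge, 2001.

\bibitem{FT} C. Foias and R. Temam, The connection between the Navier-Stokes
equations, dynamical systems, and turbulence theory, {\it Directions in
Partial Differential Equations} (Madison, WI, 1985), Academic Press, 1987,
55--73.

\bibitem{G} W. H. Gottschalk, Choice functions and Tychonoff's theorem,
{\it Proc. Amer. Math. Soc.} {\bf 2} (1951), 172.

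\bibitem{LR} J. A. Langa and J. C. Robinson, Determining asymptotic behavior
from the dynamics on attracting sets, {\it J. Dynam. Differential Equations}
{\bf 11} (1999), 319--331.

\bibitem{Lu} S. Lu, Strongly compact strong trajectory attractors for
evolutionary systems and their applications, arXiv:1811.05783.

\bibitem{R} R. M. S. Rosa, Asymptotic regularity conditions for the strong
convergence towards weak limit sets and weak attractors of the 3D
Navier-Stokes equations, {\it J. Differential Equations} {\bf 229} (2006),
257--269.

\bibitem{S} G. R. Sell, Global attractors for the three-dimensional
Navier-Stokes equations, {\it J. Dynam. Differential Equations} {\bf 8}
(1996), 1--33.

\bibitem{Su} T. Suda, Dynamical properties in the axiomatic theory of ordinary
differential equations, arXiv:2303.01199.

\bibitem{YYM} X. Yan, R. Yang, and A. Miranville, Global random attractor for
3D stochastic Navier-Stokes equation with nonlinear colored noise,
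arXiv:2605.25945.

\bibitem{Z} S. Zelik, Attractors. Then and now, arXiv:2208.12101.

\end{thebibliography}
\end{document}
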